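\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,mathtools,bm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\U}{\mathcal{U}}
\newcommand{\Upt}{\mathcal{U}_*}
\newcommand{\pt}{{*}}
\newcommand{\pto}{\to_*}
\newcommand{\x}{{\bm{x}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\blam}{\lambda^{\mathbf{I}}}
\newcommand{\plam}{\lambda^{\mathbb{I}}}
\newcommand{\Bridge}{\mathsf{Bridge}}
\newcommand{\Gel}{\mathsf{Gel}}
\newcommand{\gin}{\mathsf{in}}
\newcommand{\gout}{\mathsf{out}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\curry}{\mathsf{curry}}
\newcommand{\Cone}{\mathsf{Cone}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ua}{\mathsf{ua}}
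\newcommand{\idiso}{\mathsf{idiso}}
\newcommand{\rel}{\mathsf{rel}}
\newcommand{\test}{\mathsf{test}}
\newcommand{\bool}{\mathsf{bool}}
\newcommand{\tr}{\mathsf{tt}}
\newcommand{\fa}{\mathsf{ff}}
\newcommand{\bools}{\overline{\mathsf{bool}}}
\newcommand{\fas}{\overline{\mathsf{ff}}}
\renewcommand{\labelitemi}{$\triangleright$}

\title{Internal Parametricity for Smash Products by Currying}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{cubical type theory, parametricity, smash product}

\begin{document}

\begin{abstract}
Cavallo and Harper showed that, in cubical type theory with internal
parametricity, a polymorphic pointed function from an iterated smash product to
itself is either the identity or constant. We give a simpler proof, starting
from the rules of their theory. Instead of analyzing bridges in a smash product,
we construct bridges between functions out of it, which currying allows us to do
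one factor at a time. The graph lemma, the functorial action of the smash
product, and the calculation of the smash of booleans all drop out, together
with every explicit Kan composition. The argument covers all arities and
bracketings at once. We also record a direct proof of relativity.
\end{abstract}

\maketitle

\section*{Introduction}

In univalent type theory, a function out of a quotient must say what it does to
the identifications as well as to the points. Comparing two such functions means
filling squares, and when quotients are nested, the squares become cubes of ever
higher dimension. The standard example is the \emph{smash product} $A \wedge B$
of pointed types. It has only five constructors, yet a proof of the pentagon
identity by induction on $((A \wedge B) \wedge C) \wedge D$ calls for
four-dimensional terms.

\subsection*{Parametricity and the smash product}

The maps in the pentagon are polymorphic, and Reynolds' \emph{parametricity}
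\cite{Rey83} places strong limits on what a polymorphic map can do. Cavallo and
Harper \cite{CH21} made this principle available in cubical type theory by
adding the primitives of Bernardy, Coquand, and Moulin \cite{BCM15}. The theorem
that motivates their paper states that any element of
\[
  (A_0,\dots,A_n : \Upt) \to
  (A_0 \wedge \dots \wedge A_n \pto A_0 \wedge \dots \wedge A_n)
\]
is path-equal to the polymorphic identity or to the polymorphic constant pointed
function \cite[Theorems 3.20 and 3.29]{CH21}. A coherence law can then be
checked by evaluating at one point.

Their proof relates each $A_i$ to the booleans by the graph of a function. It
must then identify the relation that these graphs induce on the smash product.
That step, the \emph{graph lemma}, is an induction on the smash product involving
hand-built Kan compositions. Further inductions define the action of $\wedge$ on
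functions, compute $\bool \wedge \bool$, and examine the given map on each
constructor.

\subsection*{Contributions}

We show that the induced relation never has to be identified. It is enough to
know that two particular functions \emph{out of} the smash product are related.
After currying, this is a statement about iterated pointed function types, and it
follows by repeating the case of one variable. Currying also reduces the other
half of the theorem, that a polymorphic map is determined by its values on
tuples, to the case of one variable.

The resulting proof looks at the path constructors of $\wedge$ only in the
standard currying isomorphism, whose proof we include. It uses the
$\mathsf{extent}$ operator once. It also gives slightly more than the original
statement: the type above is isomorphic to $\bool$, and the polymorphic maps
between any two orderings and bracketings of the factors embed in $\bool$.

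We take the rules of the type theory from \cite{CH21}, where their models are
constructed, but use none of the lemmas derived there. For completeness we also
prove \emph{relativity}, the other principal theorem obtained inside that
theory. The smash product theorem does not depend on it.

\subsection*{Outline}

Section~\ref{sec:cubical} fixes notation and proves the currying isomorphism.
Section~\ref{sec:parametric} recalls the parametricity primitives and proves
relativity. Section~\ref{sec:main} proves the main theorem, and
Section~\ref{sec:related} compares the proof with earlier ones.

\section{Cubical type theory}\label{sec:cubical}

We work in cartesian cubical type theory \cite{ABC21}, with a univalent universe
$\U$ closed under the type formers below. Dependent function and pair types are
written $(a:A) \to B$ and $(a:A) \times B$.

\subsection{Paths}

We write $a = b$ for the type of paths and $a \equiv b$ for exact equality. Paths
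are introduced by $\plam i.M$ and applied by $p@i$, and $\refl$ is the constant
path. We use function extensionality freely. A \emph{singleton}
$(b:A) \times (a = b)$ is contractible, so it may be cancelled from an iterated
pair type. Likewise we have path induction, with its computation rule holding up
to a path.

An \emph{isomorphism} is a function with a left and a right inverse; being an
isomorphism is a proposition \cite[Theorem 4.3.2]{HoTT}. Univalence turns an
isomorphism $e : A \simeq B$ into a path $\ua(e) : A = B$. We have
$\ua(\idiso) = \refl$, where $\idiso$ consists of identity functions and constant
paths. An \emph{embedding} is a function that induces isomorphisms on all path
types. We recall some elementary facts \cite[\S\S2.7, 2.11, 4.6, 7.1]{HoTT}.

\begin{prop}\label{prop:standard}\leavevmode
\begin{enumerate}
\item A retract of a set is a set, as is the domain of an embedding into a set.
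\item The following are embeddings: isomorphisms, composites of embeddings,
  injections between sets, and projections $(a:A) \times B \to A$ where $B$ is a
  family of propositions.
\item An embedding with a right inverse is an isomorphism.
\end{enumerate}
\end{prop}

\subsection{Pointed types}

Let $\Upt \coloneqq (A:\U) \times A$. We use the same letter for a pointed type
and its carrier, and write $\pt$ for every basepoint. The type of pointed
functions
\[
  A \pto B \;\coloneqq\; (f : A \to B) \times (f(\pt) = \pt)
\]
is itself pointed by the constant function $(\lambda a.\pt,\refl)$. We point the
set $\bool$ by $\tr$. An element $a$ of a pointed type $A$ determines a pointed
function
\[
  [a] : \bool \pto A, \qquad [a](\tr) \coloneqq \pt, \qquad [a](\fa) \coloneqq a.
\]

\subsection{The smash product}

For $A,B : \Upt$, the higher inductive type $A \wedge B$ is generated by points
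$\langle a,b\rangle$ for $a:A$ and $b:B$, two further points $\circledast^L$ and
$\circledast^R$, and paths
\[
  \mathsf{spoke}^L(b) : \circledast^L = \langle \pt,b\rangle, \qquad
  \mathsf{spoke}^R(a) : \circledast^R = \langle a,\pt\rangle .
\]
Its basepoint is $\langle\pt,\pt\rangle$. All we need to know about it is the
following well-known fact (see \cite[\S4.3]{vD18}). We do not need the
isomorphism to be natural or pointed.

\begin{lem}[Currying]\label{lem:curry}
For $A,B,Z : \Upt$ there is an isomorphism
\[
  \curry : (A \wedge B \pto Z) \simeq (A \pto (B \pto Z))
  \qquad\text{with}\qquad \curry(f)(a)(b) \equiv f\langle a,b\rangle .
\]
\end{lem}

\begin{proof}
For $C : \Upt$ and $g : C \to Z$, put
$\Cone(g) \coloneqq (z:Z) \times ((c:C) \to g(c) = z)$. Given any
$p : g(\pt) = \pt$, we have
\begin{equation}\label{eq:cone}
\begin{aligned}
  \Cone(g)
  &\simeq ((z,\ell):\Cone(g)) \times \big((z,\ell(\pt)) = (\pt,p)\big) \\
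  &\simeq \big(\ell : (c:C) \to g(c) = \pt\big) \times (\ell(\pt) = p).
\end{aligned}
\end{equation}
The first step adds a path in the contractible type $(z:Z) \times (g(\pt) = z)$.
The second splits that path into its components and cancels the singleton formed
by $z$ and $z = \pt$.

By the universal property of the higher inductive type, with the spokes reversed,
a pointed function $A \wedge B \pto Z$ amounts to a function $m : A \to B \to Z$,
a path $p : m(\pt,\pt) = \pt$, and elements of $\Cone(m(\pt,-))$ and
$\Cone(m(-,\pt))$. Apply \eqref{eq:cone} to both cones, and cancel the singleton
formed by $p$ and the first of the two resulting equations. What remains is $m$
together with
\[
  \ell : (b:B) \to m(\pt,b) = \pt, \qquad
  r : (a:A) \to m(a,\pt) = \pt, \qquad
  s : r(\pt) = \ell(\pt).
\]
Now $(m,r)$ is a function $A \to (B \pto Z)$. By function extensionality,
$(\ell,s)$ amounts to a path from its value at $\pt$ to the constant pointed
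function. None of these steps changes $m$.
\end{proof}

\section{Parametric type theory}\label{sec:parametric}

We recall the primitive rules of \cite[\S2]{CH21} in the form in which we use
them.

\subsection{Bridge-types}

Contexts may contain \emph{bridge variables} $\x$, for which we can substitute
the constants $\bm0$ and $\bm1$. We call a type or term $M$ in the ambient
context extended by $\x$ a \emph{line}, and write $M_0, M_1$ for its endpoints.
The letter $\eps$ ranges over $\{0,1\}$. A term is \emph{apart} from $\x$ if it
can be typed without $\x$ and without the term variables declared after $\x$. It
may mention any path variables.

A line $M$ of type $X$ gives a \emph{bridge}
$\blam\x.M : \Bridge_{\x.X}(M_0,M_1)$. Conversely, a bridge
$w : \Bridge_{\x.X}(u_0,u_1)$ apart from $\x$ gives a line $w@\x : X$, with
$w@\bm{\eps} \equiv u_\eps$. Abstraction and application satisfy exact $\beta$-
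and $\eta$-rules. Since $\Bridge_{\x.X}(u_0,u_1)$ is a type family in $u_0$ and
$u_1$, we may transport a bridge along paths at its endpoints.

\subsection{The extent operator}

Let $X$ be a line of types and $Y$ a type depending on $\x$ and $u : X$. Suppose
we have, apart from $\x$, functions $f_\eps : (u:X_\eps) \to Y_\eps$ and a family
\[
  k : \big(w : \Bridge_{\x.X}(u_0,u_1)\big) \to
      \Bridge_{\x.Y[w@\x/u]}(f_0u_0,\,f_1u_1)
\]
indexed by $u_0 : X_0$ and $u_1 : X_1$. The operator $\mathsf{extent}_\x$, with
these as its three clauses, defines a function that we abbreviate
$\ext_\x(f_0,f_1,k) : (u:X) \to Y$. Its boundary and $\beta$-rules read
\begin{equation}\label{eq:ext}
  \ext_{\bm\eps}(f_0,f_1,k) \equiv f_\eps, \qquad
  \ext_\x(f_0,f_1,k)(w@\x) \equiv k(w)@\x \quad\text{for $w$ apart from $\x$.}
\end{equation}

\subsection{Gel-types and relativity}

Given $A_0,A_1 : \U$ and $R : A_0 \times A_1 \to \U$ apart from $\x$, there is a
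line $\Gel_\x(A_0,A_1,R) : \U$ with endpoints $A_0$ and $A_1$. Its introduction
and elimination rules give functions
\begin{align*}
  \gin &: R(a_0,a_1) \to \Bridge_{\x.\Gel_\x(A_0,A_1,R)}(a_0,a_1), &
  \gin(r) &\coloneqq \blam\x.\mathsf{gel}_\x(a_0,a_1,r), \\
  \gout &: \Bridge_{\x.\Gel_\x(A_0,A_1,R)}(a_0,a_1) \to R(a_0,a_1), &
  \gout(w) &\coloneqq \mathsf{ungel}(\x.w@\x),
\end{align*}
and its $\beta$- and $\eta$-rules say that these are inverse up to exact
equality. This exactness gives a short route to relativity
\cite[Theorem 2.4]{CH21}.

\begin{thm}[Relativity]\label{thm:relativity}
For $A_0,A_1 : \U$, the function
\[
  \rel : \Bridge_{\x.\U}(A_0,A_1) \to (A_0 \times A_1 \to \U), \qquad
  \rel(C)(a_0,a_1) \coloneqq \Bridge_{\x.C@\x}(a_0,a_1),
\]
is an isomorphism with inverse $R \mapsto \blam\x.\Gel_\x(A_0,A_1,R)$.
\end{thm}

\begin{proof}
Univalence applied to $\gin$ and $\gout$ gives
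$\rel(\blam\x.\Gel_\x(A_0,A_1,R)) = R$.

For the other composite, fix $C$, put $D \coloneqq \Gel_\x(A_0,A_1,\rel(C))$, and
define
\[
  f \coloneqq \ext_\x(\id,\id,\gin) : C@\x \to D, \qquad
  g \coloneqq \ext_\x(\id,\id,\gout) : D \to C@\x .
\]
By \eqref{eq:ext}, $g(f(w@\x)) \equiv \gout(\gin(w))@\x \equiv w@\x$ for $w$
apart from $\x$. Hence
\[
  \ext_\x(\lambda u.\refl,\ \lambda u.\refl,\ \lambda w.\blam\x.\refl)
  : (u : C@\x) \to g(f(u)) = u
\]
is well-typed, and the same construction applies to $f \circ g$. These four terms
form a line $e : C@\x \simeq D$ whose endpoints are exactly $\idiso$.
Transporting both endpoints of $\blam\x.\ua(e)$ along $\ua(\idiso) = \refl$, we
obtain $E : \Bridge_{\x.(C@\x = D)}(\refl,\refl)$. Then
$\plam i.\blam\x.(E@\x)@i$ is a path from $C$ to $\blam\x.D$.
\end{proof}

\section{Classifying polymorphic functions}\label{sec:main}

A \emph{word} on a finite set $I$ of indices is a bracketed $\wedge$-expression
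in which each index occurs exactly once. Thus a word is either a single index or
$S' \wedge S''$, where $S'$ and $S''$ are words on complementary subsets of $I$.
For a tuple of pointed types $A : \Upt^I$, let $S(A)$ be the iterated smash
product described by $S$, let $\Pi A$ be the product of the $A_i$, and let
\[
  q_S : \Pi A \to S(A)
\]
be iterated pairing. We write $\bools$ and $\fas$ for the constant tuples. Our
goal is the following.

\begin{thm}\label{thm:main}
For any words $S,T$ on $I$, there is an embedding
\[
  \test : \big((A : \Upt^I) \to (S(A) \pto T(A))\big) \to \bool .
\]
When $S$ and $T$ are the same word, $\test$ is an isomorphism, and every element
of its domain is path-equal to the polymorphic identity or to the polymorphic
constant pointed function.
\end{thm}

Theorems 3.20 and 3.29 of \cite{CH21} are the last clause for words bracketed to
the right. We first use parametricity to classify polymorphic functions
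$\Pi A \to T(A)$, and then show that nothing is lost by restricting along $q_S$.

\subsection{Free lines}

A pointed function out of $\bool$ is determined by its value at $\fa$. The next
definition is a relational version of this property: to relate two pointed
functions, it should be enough to relate their values at one element.

\begin{defi}
Let $X : \Upt$ and $u : X$ be lines. We say that $X$ is \emph{free on} $u$ if,
for every line $Y : \Upt$ and all pointed functions $h_0 : X_0 \pto Y_0$ and
$h_1 : X_1 \pto Y_1$, we have a function
\[
  \Bridge_{\x.Y}(h_0u_0,\,h_1u_1) \to \Bridge_{\x.(X \pto Y)}(h_0,h_1).
\]
\end{defi}

No equation is required of this function, so there will be no coherence
conditions to check. Our basic example is the graph of $[a]$.

\begin{defi}
For $A : \Upt$ and $a : A$, define
\[
  G_\x(A,a) \coloneqq \Gel_\x\big(\bool,\,A,\,\lambda(b,z).\,([a](b) = z)\big),
\]
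with basepoint $\mathsf{gel}_\x(\tr,\pt,\refl)$ and with a second element
$g_\x(a) \coloneqq \mathsf{gel}_\x(\fa,a,\refl)$.
\end{defi}

The endpoints of $G_\x(A,a)$ are the pointed types $\bool$ and $A$, and the
endpoints of $g_\x(a)$ are $\fa$ and $a$.

\begin{lem}[One factor]\label{lem:one}
$G_\x(A,a)$ is free on $g_\x(a)$.
\end{lem}

\begin{proof}
Unpacking the pointed data, we are given a line of types $Y$, functions
$h_0 : \bool \to Y_0$ and $h_1 : A \to Y_1$, and a bridge
$w : \Bridge_{\x.Y}(h_0(\fa),h_1(a))$, together with
\[
  y_\eps : Y_\eps, \qquad p_\eps : h_\eps(\pt) = y_\eps, \qquad
  y : \Bridge_{\x.Y}(y_0,y_1),
\]
where $y@\x$ is the basepoint of $Y$. We need a bridge from $(h_0,p_0)$ to
$(h_1,p_1)$. By path induction on $(y_0,p_0)$ and $(y_1,p_1)$, with $y$
generalized, we may assume that $y_\eps$ is $h_\eps(\pt)$ and $p_\eps$ is
$\refl$. So $y$ is a bridge from $h_0(\tr)$ to $h_1(\pt)$.

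For $b : \bool$ and $z : A$, define
\[
  k_{b,z} : ([a](b) = z) \to \Bridge_{\x.Y}(h_0(b),h_1(z))
\]
by cases on $b$ followed by path induction, sending $\refl$ to $y$ when $b$ is
$\tr$ and to $w$ when $b$ is $\fa$. The computation rule gives a path
$\theta : k_{\tr,\pt}(\refl) = y$. Put
\[
  h \coloneqq \ext_\x(h_0,\,h_1,\,k \circ \gout) : G_\x(A,a) \to Y, \qquad
  p \coloneqq \plam i.(\theta@i)@\x .
\]
The basepoint of $G_\x(A,a)$ is $\gin(\refl)@\x$, so \eqref{eq:ext} gives
$h(\pt) \equiv k_{\tr,\pt}(\refl)@\x$. Hence $p : h(\pt) = y@\x$, and $(h,p)$ is
a pointed function. At $\x = \bm\eps$, the function $h$ becomes $h_\eps$ by
\eqref{eq:ext}. The path $p$ becomes $\refl$, because the bridge $\theta@i$ has
endpoint $h_\eps(\pt)$ for all $i$. Thus $\blam\x.(h,p)$ is the required bridge.
\end{proof}

\begin{lem}[Two factors]\label{lem:two}
If $X$ is free on $u$ and $X'$ is free on $u'$, then $X \wedge X'$ is free on
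$\langle u,u'\rangle$.
\end{lem}

\begin{proof}
Let $h_\eps : X_\eps \wedge X'_\eps \pto Y_\eps$ be given and put
$c_\eps \coloneqq \curry(h_\eps)$, so that
$h_\eps\langle u_\eps,u'_\eps\rangle \equiv c_\eps u_\eps u'_\eps$. We compose
three functions.
\begin{align*}
  \Bridge_{\x.Y}(c_0u_0u'_0,\,c_1u_1u'_1)
  &\to \Bridge_{\x.(X' \pto Y)}(c_0u_0,\,c_1u_1) \\
  &\to \Bridge_{\x.(X \pto (X' \pto Y))}(c_0,\,c_1) \\
  &\to \Bridge_{\x.(X \wedge X' \pto Y)}(h_0,\,h_1)
\end{align*}
The first is freeness of $X'$. The second is freeness of $X$, with target
$X' \pto Y$. The third sends $c$ to $\blam\x.\curry^{-1}(c@\x)$ and transports
the endpoints along $\curry^{-1}(c_\eps) = h_\eps$.
\end{proof}

\subsection{Values on tuples}

For each word $T$ we define a pointed function $\mu_T : T(\bools) \pto \bool$
satisfying
\begin{equation}\label{eq:mu}
  \mu_T(q_T(\fas)) = \fa .
\end{equation}
For a single index, take the identity. If $T$ is $T' \wedge T''$, regard
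$\mu_{T''}$ as an element of the pointed type $T''(\bools) \pto \bool$ and take
$\mu_T \coloneqq \curry^{-1}([\mu_{T''}] \circ \mu_{T'})$. Then, inductively,
\[
  \mu_T(q_T(\fas)) = [\mu_{T''}](\fa)(q_{T''}(\fas))
  \equiv \mu_{T''}(q_{T''}(\fas)) = \fa .
\]
Now set $P_T \coloneqq (A : \Upt^I) \to \Pi A \to T(A)$, and define
$d : P_T \to \bool$ by $d(f) \coloneqq \mu_T(f\,\bools\,\fas)$.

\begin{lem}[Values]\label{lem:values}
For all $f : P_T$, $A : \Upt^I$, and $a : \Pi A$, we have
$[q_T(a)](d(f)) = f\,A\,a$. Consequently $P_T$ is a set and $d$ is an embedding.
\end{lem}

\begin{proof}
Consider the tuples of lines $G \coloneqq (G_\x(A_i,a_i))_{i \in I}$ and
$g \coloneqq (g_\x(a_i))_{i \in I}$. They run from $\bools$ to $A$ and from
$\fas$ to $a$. By Lemmas~\ref{lem:one} and~\ref{lem:two} and induction on $T$,
the line $T(G)$ is free on $q_T(g)$. We apply this with
\[
  Y \coloneqq G_\x(T(A),q_T(a)), \qquad
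  h_0 \coloneqq \mu_T : T(\bools) \pto \bool, \qquad
  h_1 \coloneqq \id : T(A) \pto T(A).
\]
The required bridge in $Y$ from $\mu_T(q_T(\fas))$ to $q_T(a)$ is
$\blam\x.g_\x(q_T(a))$, transported along \eqref{eq:mu}. We obtain
$h : \Bridge_{\x.(T(G) \pto Y)}(\mu_T,\id)$, and hence
\[
  \blam\x.(h@\x)(f\,G\,g) : \Bridge_{\x.Y}(d(f),\,f\,A\,a).
\]
Applying $\gout$ yields the path $[q_T(a)](d(f)) = f\,A\,a$.

By function extensionality, $b \mapsto \lambda A.\lambda a.[q_T(a)](b)$ is a left
inverse to $d$. So $P_T$ is a retract of $\bool$ and $d$ is injective, and
Proposition~\ref{prop:standard} gives the last claim.
\end{proof}

\subsection{Restriction to tuples}

The remaining step does not use parametricity. Its hypothesis is only that a type
of \emph{families} of functions is a set; the individual types $Z(\kappa)$ may be
arbitrary.

\begin{lem}[Restriction]\label{lem:restrict}
Let $S$ be a word on $I$, let $K$ be any type (not necessarily in $\U$), and let
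$A : K \to \Upt^I$ and $Z : K \to \Upt$. Precomposition with $q_S$ gives a
function
\[
  \big((\kappa:K) \to (S(A\kappa) \pto Z\kappa)\big) \to
  \big((\kappa:K) \to \Pi(A\kappa) \to Z\kappa\big).
\]
If its codomain is a set, then this function is an embedding.
\end{lem}

\begin{proof}
We go by induction on $S$, for all $K$, $A$, and $Z$.
\begin{itemize}
\item Case of a single index. The function forgets, from a family of pointed
  functions with underlying family $f$, the component of type
  $(\kappa:K) \to f(\kappa)(\pt) = \pt$. By function extensionality, this is a
  path type in $(\kappa:K) \to Z\kappa$. The latter type is a retract of the
  codomain, via constant functions and evaluation at $\pt$, so it is a set. The
  forgotten component is therefore a proposition, and the function is an
  embedding.
\item Case $S' \wedge S''$. Split $A$ accordingly into $A'$ and $A''$, and leave
  the argument $\kappa$ implicit. Up to regrouping the tuple, the function is the
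  composite
  \begin{align*}
    &(\kappa:K) \to (S'(A') \wedge S''(A'') \pto Z) \\
    {}\xrightarrow{\ \curry\ }{}\;&(\kappa:K) \to (S'(A') \pto (S''(A'') \pto Z)) \\
    {}\xrightarrow{\ \ \alpha\ \ }{}\;&(\kappa:K) \to \Pi A' \to (S''(A'') \pto Z) \\
    {}\xrightarrow{\ \ \beta\ \ }{}\;&(\kappa:K) \to \Pi A' \to \Pi A'' \to Z,
  \end{align*}
  where $\alpha$ and $\beta$ precompose with $q_{S'}$ and $q_{S''}$. The
  induction hypothesis for $S''$, with index type $(\kappa:K) \times \Pi A'$,
  shows that $\beta$ is an embedding. Its domain is therefore a set. The
  induction hypothesis for $S'$, with target $S''(A'') \pto Z$, now shows that
  $\alpha$ is an embedding. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:values}, $P_T$ is a set. By Lemma~\ref{lem:restrict} with
$K \coloneqq \Upt^I$, restriction along $q_S$ therefore embeds
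$(A : \Upt^I) \to (S(A) \pto T(A))$ in $P_T$. Composing with the embedding $d$,
we get the embedding
\[
  \test(F) \coloneqq \mu_T\big(F\,\bools\,(q_S(\fas))\big).
\]
It sends the polymorphic constant function to $\tr$, because $\mu_T$ is pointed.
When $S$ and $T$ agree, it sends the polymorphic identity to $\fa$ by
\eqref{eq:mu}, so it has a right inverse and is an isomorphism. In that case any
$F$ is path-equal to the constant function if $\test(F)$ is $\tr$, and to the
identity if $\test(F)$ is $\fa$.
\end{proof}

Allowing two different words makes the application to coherence immediate.

\begin{cor}
For words $S,T$ on $I$, the type of those
$F : (A : \Upt^I) \to (S(A) \pto T(A))$ for which every $F\,A$ is an isomorphism
is a proposition.
\end{cor}

\begin{proof}
If $\test(F) = \tr$, then $F$ is the constant function. But the constant function
into $T(\bools)$ is not an isomorphism, since $\mu_T$ distinguishes $q_T(\fas)$
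from the basepoint. So every such $F$ has $\test(F) = \fa$, and any two are
path-equal.
\end{proof}

In particular, any pentagon or hexagon of polymorphic pointed isomorphisms
between words commutes, and its type of fillers is contractible.

\section{Related and future work}\label{sec:related}

\subsection{Related work}

The closest work is the original proof of Cavallo and Harper
\cite[\S3.4]{CH21}; see also \cite[Appendix C]{CH19} and \cite{Cav21}. We keep
three of their ideas. They probe a pointed type with the graph of
$[a] : \bool \pto A$. They classify functions on tuples first, so that our
Lemma~\ref{lem:values} is a form of their Lemma 3.27. They also observe that the
type of these functions is a set, and use this to dispose of the higher
coherences.

What changes is the treatment of the smash product. Their binary case uses its
recursion or induction principle six times: for the functorial action
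(Definition 3.24), twice for the graph lemma (Lemma 3.25), twice for
$\bool \wedge \bool$ (Lemma 3.26), and in the proof of Theorem 3.20. These
arguments rely on two auxiliary cubical constructions (Definition 3.22 and
Lemma 3.23) and several explicit compositions, and the $n$-ary case is a separate
step. Here the universal property is used once, in Lemma~\ref{lem:curry}, and the
only square in Section~\ref{sec:main} is $(\theta@i)@\x$, which path induction
supplies. We never need to know that $\mu_T$ is an isomorphism. We are not aware
of an earlier proof that avoids the graph lemma.

Van Doorn \cite[\S4.3]{vD18} introduced the use of currying to study the monoidal
structure of $\wedge$ in type theory, following Eilenberg and Kelly's treatment
of closed categories. His argument needs the isomorphism to be pointed and
natural in a coherent way. We need only that it is polymorphic, since a
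polymorphic function can be applied along a bridge. Brunerie \cite{Bru18}
proposed generating the coherence proofs by computer. Ljungstr\"om \cite{Lju24}
proved without parametricity that $\wedge$ is $1$-coherent symmetric monoidal.
One of his tools carries a lemma of Cavallo, on pointed functions into
homogeneous types, across the currying isomorphism. Our Lemma~\ref{lem:restrict}
has the same pattern, with a set of families in place of a homogeneous codomain.
These works concern coherence laws in ordinary homotopy type theory, and do not
classify all polymorphic maps.

Lemma~\ref{lem:one} specializes the usual description of bridges in function,
pair, and path types. Van Muylder, Nuyts, and Devriese \cite{VND24} develop such
descriptions systematically and also mechanize relativity. Our proof of
Theorem~\ref{thm:relativity} follows the outline in \cite{CH21}, and the saving
there is modest. That proof invokes a general extensionality principle for
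bridges of isomorphisms (Proposition 2.3), which is left to the reader with the
suggestion of using $\mathsf{extent}$. We carry out the one case needed, where
the inverse laws on bridges hold exactly.

\subsection{Future work}

The proofs above have not been checked by machine, and the proof assistant of
\cite{VND24} would be a natural setting in which to do so. It would also be
useful to know which other higher inductive types have mapping-out properties
that can replace a graph lemma in this way.

\end{document}
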